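# A Wronskian proof of the Cheltsov–Park theorem on hyperplane sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hyperplane section of a smooth hypersurface of degree $n\ge3$ in $\mathbb P^n$ has log canonical threshold at least $(n-1)/n$, with equality exactly for cones. We prove this, and its analogue in every degree, directly from the definition of the threshold, by applying one elementary inequality for Wronskians three times. The proof uses no vanishing theorem, jet schemes, minimal model program or resolution of singularities.

## 1. Introduction

We work over $\mathbb C$. Let $S$ be a nonzero effective divisor on a smooth variety $X$. A *divisor over $X$* is a prime divisor $E$ on a normal variety $Y$ with a birational morphism $Y\to X$. Its log discrepancy $A(E)$ is one plus the order along $E$ of the Jacobian determinant of $Y\to X$. The log canonical threshold is
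$$\operatorname{lct}(X,S)=\inf_E\frac{A(E)}{\operatorname{ord}_E S},$$
where $E$ runs over the divisors over $X$ with $\operatorname{ord}_ES>0$.

**Theorem.** *Let $X\subset\mathbb P^{N+1}$ be a smooth hypersurface of degree $d$, where $N,d\ge2$, and let $S$ be a hyperplane section of $X$. Then*
$$\operatorname{lct}(X,S)\ge\min\{1,N/d\}.$$
*If $d>N$, equality holds if and only if $S$ is a cone in $\mathbb P^N$ over a smooth hypersurface of degree $d$ in $\mathbb P^{N-1}$.*

For $d=N+1=n$ the hyperplane sections are the members of $|-K_X|$. This case is the main theorem of Cheltsov and Park [CP], without their assumption of the log minimal model program.

### Previous proofs

- Cheltsov and Park [CP] proved the inequality using Shokurov's vanishing theorem. They proved the equality case for $d=N+1$ assuming the log minimal model program.
- Ein and Mustață [EM] gave an unconditional proof, which also allows non-isolated singularities. With de Fernex they extended it to ideals generated by forms of one degree [dFEM]. Both proofs rest on Mustață's formula for the threshold in terms of jet schemes, obtained in [Mu] by motivic integration. Baily's recent generalization [Ba] uses [dFEM] as an input in characteristic zero.
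- The shortest proof I know is Zhuang's [Zh, Theorem 1.6 and Corollary 1.7], which also covers $\mathbb Q$-divisors. It is a brief deduction from Nadel's vanishing theorem for multiplier ideals, and so rests on resolution of singularities and Kawamata–Viehweg vanishing.

### What is new

The theorem is known; the contribution is the proof. Each proof above draws its essential step from a major theorem. The proof below needs no such input and takes about two pages from the definition. Apart from calculus and linear algebra, it uses only the Nullstellensatz, Bertini's theorem, and the fact that a hypersurface meets every projective curve. It is simpler in this sense: it removes the machinery on which the earlier deductions depend.

### The idea

Let $v=\operatorname{ord}_E$ and $A=A(E)$ for a divisor $E$ over $0\in\mathbb C^N$. The chain rule gives
$$v\bigl(\operatorname{Jac}(g_1,\dots,g_N)\bigr)\ge\sum v(g_i)-A.$$
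Suppose that $f$ is homogeneous of degree $d$ with an isolated singularity, and put $\varepsilon=\min v(x_i)$. The Jacobian of $x_1,\dots,x_N$ gives $A\ge N\varepsilon$. Replacing one $x_i$ by $f$ gives
$$(d-1)\varepsilon=\min_i v(\partial_if)\ge v(f)+(N-1)\varepsilon-A.$$
These two inequalities imply the bound.

In general we control only the top-degree part of $f$, so we must work modulo terms of lower degree. This costs an additive constant. Replacing Jacobians by Wronskians of high order makes that constant negligible.

Wronskians in several variables are classical (see [Et]), and estimating their order of vanishing is a familiar device from Nevanlinna theory and Diophantine approximation. Summing a valuation over a basis is as in Fujita–Odaka [FO]. Our use of the Jacobian ideal has a counterpart in characteristic $p$ in Bhatt–Singh [BS]. No result of these papers is used.

## 2. Coordinates

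This section is standard. Write
$$X=\{F(x_0,\dots,x_N)+z\,G(x_0,\dots,x_N,z)=0\},\qquad S=X\cap\{z=0\}.$$
Let $\Sigma\subset\mathbb P^N$ be the singular locus of $S$, that is, the common zero set of the partial derivatives of $F$. At a point of $\Sigma$ the equation of $X$ has gradient $(0,\dots,0,G)$. As $X$ is smooth, $G$ has no zero on $\Sigma$. Since $\deg G\ge1$, the set $\Sigma$ is finite.

Let $E$ be a divisor over $X$. Put $A=A(E)$ and $m=\operatorname{ord}_ES$, and assume $m>0$. At a general point of $E$ choose holomorphic coordinates $y_1,\dots,y_N$ with $E=\{y_1=0\}$.

Suppose first that this point maps to a smooth point of $S$. Take a local equation of $S$ as one of the coordinates on $X$. Then one row of the Jacobian matrix of $Y\to X$ is divisible by $y_1^{m-1}$, so
$$A\ge m.\tag{1}$$

Otherwise $E$ maps to a point $p\in\Sigma$. By Bertini's theorem we may choose $x_0,\dots,x_N$ so that $p=(1:0:\dots:0)$ and $S\cap\{x_0=0\}$ is smooth. Put
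$$f=F(1,x_1,\dots,x_N),\qquad f_d=F(0,x_1,\dots,x_N).$$
Then $f_d$ is the top-degree part of $f$, and **the partial derivatives $\partial_if_d$ have no common zero other than the origin.**

Since $G(p)\ne0$, the functions $x_1,\dots,x_N$ are local coordinates on $X$ at $p$, and $f=-zG$ is a local equation of $S$. Write the map $Y\to X$ as $x=\varphi(y)$. For $g\in\mathbb C[x_1,\dots,x_N]$ put $v(g)=\operatorname{ord}_{y_1}(g\circ\varphi)\in[0,\infty]$. Then
$$v(f)=m,\qquad \operatorname{ord}_{y_1}\det\varphi'=A-1,\qquad v(g)=0\ \text{ if }g(0)\neq0.$$
We keep this notation in Sections 3 and 4.

## 3. The Wronskian inequality

For $r\ge1$ let $\Lambda=\{\alpha\in\mathbb Z_{\ge0}^N:|\alpha|\le r\}$, and put
$$M=\#\Lambda=\binom{r+N}{N},\qquad s=\sum_{\alpha\in\Lambda}\alpha_i=\frac{rM}{N+1}.$$
The formula for $s$ holds for every $i$, because $\alpha_1,\dots,\alpha_N$ and $r-|\alpha|$ play symmetric roles. Note that $M/s\to0$ as $r\to\infty$.

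The *Wronskian* of a family $g=(g_\beta)_{\beta\in\Lambda}$ of holomorphic functions of $N$ variables is
$$W(g)=\det\left(\frac{\partial^\alpha g_\beta}{\alpha!}\right)_{\alpha,\beta\in\Lambda}.$$
Its value at a point is the determinant of the coefficients of the order $r$ Taylor polynomials of the $g_\beta$ at that point.

For any holomorphic map $\psi$ between open subsets of $\mathbb C^N$,
$$W(g\circ\psi)=(\det\psi')^s\cdot\bigl(W(g)\circ\psi\bigr).\tag{2}$$
Indeed, composition with $\psi$ maps Taylor polynomials at $\psi(a)$ linearly to Taylor polynomials at $a$. This map is block triangular with respect to degree, with the same diagonal blocks as the linear substitution $\psi'(a)$. If $\psi'(a)$ has eigenvalues $t_1,\dots,t_N$, the determinant of the map is therefore $\prod_{\alpha\in\Lambda}t^\alpha=(t_1\cdots t_N)^s$.

**Lemma.** *For every family of polynomials $g=(g_\beta)_{\beta\in\Lambda}$,*
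$$v\bigl(W(g)\bigr)+sA\ \ge\ \sum_\beta v(g_\beta).$$

*Proof.* The operator $\partial_y^\alpha$ lowers the order in $y_1$ by at most $\alpha_1$. Expanding the determinant gives $\operatorname{ord}_{y_1}W(g\circ\varphi)\ge\sum v(g_\beta)-s$. By (2), the left side equals $s(A-1)+v(W(g))$. ∎

## 4. Three Wronskians

A *lift* of a form $h$ of degree $j$ is a polynomial $\tilde h=h+(\text{terms of degree}<j)$. Call a real number $\lambda\ge0$ *admissible* if there is a constant $C\ge0$ such that, for every $j$, every form $h$ of degree $j$ has a lift with
$$v(\tilde h)\ge\lambda j-C.$$
Clearly $0$ is admissible. Let $\varepsilon$ be the supremum of the admissible numbers.

**Proposition.** *Put $\delta=(N+1)/(2d-1)^{N+1}$. Then:*

(a) *$A\ge N\varepsilon$. In particular, $\varepsilon$ is finite.*

(b) *$(d-N)\varepsilon\ge m-A$.*

(c) *If $f$ is not homogeneous, then $A\ge N\varepsilon+\delta\bigl(2m-(2d-1)\varepsilon\bigr)$.*

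*Proof.* Fix an admissible $\lambda$ and its constant $C$. For each monomial $x^\beta$ choose a lift $g_\beta$ with $v(g_\beta)\ge\lambda|\beta|-C$. In each part we prove an inequality depending on $r$ and $\lambda$. The assertion then follows on letting first $r\to\infty$ and then $\lambda\to\varepsilon$.

**(a)** The $g_\beta$ with $\beta\in\Lambda$ form a basis of the polynomials of degree at most $r$. So their Wronskian is nonzero at the origin, and the Lemma gives
$$sA\ \ge\ \sum_{\beta\in\Lambda}(\lambda|\beta|-C)=Ns\lambda-CM.\tag{3}$$
Dividing by $s$ and passing to the limit proves (a).

**(b)** Fix $i$ and let $\psi=(x_1,\dots,x_{i-1},f_d,x_{i+1},\dots,x_N)$. The monomials $x^\beta$ have Wronskian $1$, since their matrix is unitriangular. By (2), the forms $\psi^\beta$ have Wronskian $(\partial_if_d)^s$, which has degree $e=s(d-1)$.

Let $\beta'$ be $\beta$ with its $i$-th entry replaced by $0$. Then $f^{\beta_i}g_{\beta'}$ is a lift of $\psi^\beta$. Let $W_i$ be the Wronskian of these lifts. The Wronskian is multilinear, and it sends a family of forms whose degrees add up to $D$ to a form of degree $D-Ns$. Hence $W_i$ is a lift of $(\partial_if_d)^s$. By the Lemma,
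$$v(W_i)\ \ge\ sm+(N-1)s\lambda-CM-sA.\tag{4}$$

We claim that $\lambda'=\min_iv(W_i)/e$ is admissible. By the Nullstellensatz there is $j_0$ such that the ideal generated by the $(\partial_if_d)^s$ contains all forms of degree $>j_0$. We show by induction on $j$ that each form $h$ of degree $j$ has a lift with $v(\tilde h)\ge\lambda'(j-j_0)$. If $j\le j_0$, take $\tilde h=h$. If $j>j_0$, write $h=\sum h_i\,(\partial_if_d)^s$ with forms $h_i$ of degree $j-e$, and take $\tilde h=\sum\tilde h_iW_i$. This proves the claim.

Thus $\varepsilon\ge\lambda'$, and (4) gives
$$(d-1)\varepsilon\ \ge\ m-A+(N-1)\lambda-CM/s.$$
Passing to the limit proves (b).

**(c)** Now $f$ vanishes at the origin to order at most $d-1$. Take $r=(2d-1)k$ with $k\ge1$, and consider the $\binom{k+N}{N}$ polynomials $f^{2k}x^\gamma$ with $|\gamma|\le k$. A nontrivial linear combination of them vanishes at the origin to order at most $2k(d-1)+k=r$. So their order $r$ Taylor polynomials at the origin are linearly independent.

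By the Steinitz exchange lemma, we can substitute these polynomials for $\binom{k+N}{N}$ of the $g_\beta$ in (a) and keep the Wronskian nonzero at the origin. Each new member has $v\ge2km$, and each discarded member contributed at most $\lambda r$ to the sum in (3). The Lemma therefore gives
$$sA\ \ge\ Ns\lambda-CM+k\binom{k+N}{N}\bigl(2m-(2d-1)\lambda\bigr).$$
Since $k\binom{k+N}{N}/s\to\delta$ as $k\to\infty$, dividing by $s$ and passing to the limit proves (c). ∎

## 5. Proof of the Theorem

By (1), we need only consider divisors $E$ that map to a point $p\in\Sigma$.

**The inequality.** If $d\le N$, then (b) gives $A\ge m$. If $d>N$, then (b) and (a) give
$$m\ \le\ A+(d-N)\varepsilon\ \le\ \frac dN\,A.$$
Hence $\operatorname{lct}(X,S)\ge\min\{1,N/d\}$. From now on assume $d>N$.

**Cones give equality.** If $S$ is a cone with vertex $p$, the exceptional divisor of the blow-up of $X$ at $p$ has $A=N$ and $m=d$. So $\operatorname{lct}(X,S)=N/d$.

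**Only cones give equality.** Suppose that $S$ is not a cone over a smooth hypersurface. Then for each $p\in\Sigma$ the polynomial $f$ is not homogeneous, since otherwise $F=f_d$. So (c) applies. The coefficient of $\varepsilon$ in (c) is $N-(2d-1)\delta$, which is positive because $(2d-1)\delta\le(N+1)/3^N<1$. Substituting $\varepsilon\ge(m-A)/(d-N)$ from (b) and rearranging, we get
$$\frac Am\ \ge\ \frac{N-(2N-1)\delta}{d-(2d-1)\delta}\ >\ \frac Nd.\tag{5}$$
The last inequality is equivalent to $\delta(d-N)>0$. The middle term depends only on $N$ and $d$, so $\operatorname{lct}(X,S)>N/d$. ∎

The theorem also gives the formulation in [CP, Theorem 2.3 and Conjecture 2.4]. There the *total log canonical threshold* of $X$ is the infimum of $\operatorname{lct}(X,S)$ over $S\in|-K_X|$. An *Eckardt point* is the vertex of a member of $|-K_X|$ that is a cone over a smooth hypersurface.

**Corollary.** *Let $X\subset\mathbb P^n$ be a smooth hypersurface of degree $n\ge3$. Its total log canonical threshold is at least $\frac{n-1}{n}$, with equality if and only if $X$ has an Eckardt point. The divisors $S\in|-K_X|$ with threshold $\frac{n-1}{n}$ are exactly the cones. For such $S$, the pair $(X,\frac{n-1}{n}S)$ fails to be Kawamata log terminal precisely at the vertex.*

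*Proof.* Take $N=n-1$ and $d=n$. The first two assertions follow from the Theorem, because the bounds (1) and (5) do not depend on $S$. The vertex is the only singular point of such a cone, so by (1) the pair is Kawamata log terminal elsewhere. The exceptional divisor of the blow-up of the vertex has $A=\frac{n-1}{n}m$, so the pair is not Kawamata log terminal there. ∎

## References

[Ba] B. Baily, *Homogeneous ideals with minimal singularity thresholds*, arXiv:2603.08698.

[BS] B. Bhatt and A. K. Singh, *The F-pure threshold of a Calabi–Yau hypersurface*, Math. Ann. 362 (2015), 551–567.

[CP] I. Cheltsov and J. Park, *Log canonical thresholds and generalized Eckardt points*, arXiv:math/0003121.

[dFEM] T. de Fernex, L. Ein and M. Mustață, *Bounds for log canonical thresholds with applications to birational rigidity*, Math. Res. Lett. 10 (2003), 219–236; arXiv:math/0212211.

[EM] L. Ein and M. Mustață, *The log canonical threshold of homogeneous affine hypersurfaces*, arXiv:math/0105113.

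[Et] A. Etesse, *Geometric generalized Wronskians. Applications in intermediate hyperbolicity and foliation theory*, arXiv:2108.02993.

[FO] K. Fujita and Y. Odaka, *On the K-stability of Fano varieties and anticanonical divisors*, Tohoku Math. J. 70 (2018), 511–521.

[Mu] M. Mustață, *Singularities of pairs via jet schemes*, J. Amer. Math. Soc. 15 (2002), 599–615.

[Zh] Z. Zhuang, *Birational superrigidity and K-stability of Fano complete intersections of index one* (with an appendix written jointly with C. Stibitz), Duke Math. J. 169 (2020), 2205–2229; arXiv:1802.08389.
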